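\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\maxcode}{maxcode}
\newcommand{\arad}{\overline{\operatorname{rad}}}

\title{The Leading Constant for List-Decodable and\\List-Recoverable Zero-Rate Codes}
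\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code $\cC\subseteq[q]^n$ is $(p,\ell,L)$-list-recoverable if, however one picks $\ell$ symbols in each coordinate, fewer than $L$ codewords miss the picked symbols in at most $pn$ coordinates. Resch, Yuan and Zhang (ITCS 2025) proved for $q\ge3$ that when $p$ exceeds the zero-rate threshold by $\eps$, the largest such code has size $\Theta(1/\eps)$. They asked whether their simplex-like code, which has size $\kappa/\eps+O(1)$ for an explicit $\kappa$, attains the best leading constant. For $q=2$ and even $L$, this had been conjectured by Alon, Bukh and Polyanskiy.

We prove that the maximum size of long codes is $\kappa/\eps+O(1)$ in three regimes: $q=2$ with $L$ even, which is the conjecture; $q\ge5$ with $L$ large; and $q\ge L^4/2$. In the last regime the simplex code is exactly optimal for every code size. In general, however, the answer is no. For $(q,\ell,L)=(3,1,4)$ we construct codes with leading constant $37/81$, whereas $\kappa=36/81$. We also give an explicit leading constant in the upper bound for all $q\ge3$, and binary codes of size $\Omega(1/\eps^2)$ for $L=5$.

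The main tool is a reduction to $L$-tuples of codewords that carry a single dependency, which turns the question into a finite-dimensional one.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cC\subseteq[q]^n$ be a code. It is \emph{$(p,L)$-list-decodable} if no Hamming ball of radius $pn$ contains $L$ codewords. More generally, it is \emph{$(p,\ell,L)$-list-recoverable} if for all $\ell$-subsets $Y_1,\dots,Y_n$ of $[q]$, fewer than $L$ codewords $c$ satisfy $|\{j:c_j\notin Y_j\}|\le pn$. List-decoding is the case $\ell=1$. We always assume $1\le\ell<\min(q,L)$.

\paragraph{The zero-rate regime.}
There is a threshold $p_*=p_*(q,\ell,L)$ below which such codes can be exponentially large in $n$, and above which their size is bounded. It was found by Blinovsky \cite{Bli86} for $q=2$, and by Resch, Yuan and Zhang \cite{RYZ24} in general. We study how the bounded size grows as $p$ decreases to $p_*$.

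Let $\maxcode(\eps)$ be the largest $M$ such that $(p_*+\eps,\ell,L)$-list-recoverable codes of size $M$ exist for arbitrarily large $n$. Dually, let $\rho(M)$ be the supremum of the $p$ for which $(p,\ell,L)$-list-recoverable codes of size $M$ exist for arbitrarily large $n$. Our upper bounds on $\rho(M)$ hold at every fixed length after adding a rounding term $L/n$.\footnote{Some such term is necessary. The punctured first-order Reed--Muller code, with $n=2^d-1$ and $M=2^{d+1}$, is $(p,2)$-list-decodable for all $p<\frac14+\frac1{4n}$. This is about twice the size given by the classical formula $1/(4\eps)+O(1)$ quoted in \cite{ABP19}. We therefore read the conjecture of \cite{ABP19}, like that formula, as a statement about long codes or, equivalently, about fractional centers.}

\paragraph{Order of magnitude versus leading constant.}
The \emph{simplex code} of size $M$ is the set of rows of the matrix whose columns are all the \emph{balanced} vectors in $[q]^M$, those whose $q$ symbol counts differ by at most one. Its radius is
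\begin{equation}\label{eq:sigma}
\sigma(M)=p_*+\kappa/M+O(M^{-2})
\end{equation}
for an explicit $\kappa=\kappa(q,\ell,L)>0$, recalled in \eqref{eq:kappa}. Hence $\maxcode(\eps)\ge\kappa/\eps-O(1)$.

For $L=2$ this is tight, by the Plotkin bound \cite{Plo60}. Alon, Bukh and Polyanskiy \cite{ABP19} proved $\maxcode(\eps)=O(1/\eps)$ for $q=2$ and even $L$, and conjectured that the truth is $\kappa/\eps+O(1)$. They also showed that odd $L$ behaves differently: for $L=3$ the size is $\Theta(\eps^{-3/2})$. (The same exponent occurs for the Z-channel \cite{PZ}.) Resch, Yuan and Zhang \cite{RYZ25} proved the bound $O(1/\eps)$ for all $q\ge3$ and all $\ell,L$.

Both $O(1/\eps)$ bounds have an implicit constant that comes from the hypergraph Ramsey theorem. The conclusion of \cite{RYZ25} asks whether $\kappa$ is the optimal constant, and what the optimal size is when $\eps$ is not small. We are not aware of later progress on these questions.

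\subsection{Our results.}

Our main result identifies the leading constant, with bounded additive error, in three regimes.

\begin{theorem}[Optimality of the simplex code]\label{thm:main}
In each of the following cases, $\maxcode(\eps)=\kappa/\eps+O(1)$. More precisely:
\begin{enumerate}
\item[(a)] If $q\ge L^4/2$ or $L=\ell+1$, then $\rho(M)=\sigma(M)$ for every $M\ge L$.
\item[(b)] If $q=2$ and $L$ is even, then $\rho(M)=\sigma(M)$ for every $M\ge M_0(L)$.
\item[(c)] If $q\ge5$ and $L\ge L_0(q)$, then $\rho(M)=\sigma(M)+O(M^{-2})$ for every $\ell$.
\end{enumerate}
\end{theorem}

Part (a) gives the exact trade-off between size and radius over the whole zero-rate range. Part (b) proves the conjecture of \cite{ABP19} in an exact form. By (a) and (c), only finitely many triples $(q,\ell,L)$ can be exceptions for each fixed $L$ with $q\ge3$, and for each fixed $q\ge5$. Exceptions do exist, so the general question of \cite{RYZ25} has a negative answer.

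\begin{theorem}[A code that beats the simplex code]\label{thm:ternary}
Let $(q,\ell,L)=(3,1,4)$, so that $p_*=11/27$ and $\kappa=36/81$. If $M$ is a power of $3$, then $\rho(M)\ge p_*+\frac{37}{81M}-O(M^{-2})$. In particular, $\limsup_{\eps\to0}\eps\cdot\maxcode(\eps)\ge37/81$.
\end{theorem}

For the remaining parameters we obtain an explicit, singly exponential constant.

\begin{theorem}[An explicit constant]\label{thm:explicit}
If $q\ge3$ or $L$ is even, then
\[
\limsup_{\eps\to0}\,\eps\cdot\maxcode(\eps)\le\kappa+16L^2q^{4L+2}.
\]
\end{theorem}

Finally, we consider the first binary case left open in \cite{ABP19}, where the known lower bound was $\Omega(1/\eps)$.

\begin{theorem}[Binary codes with $L=5$]\label{thm:five}
For $(q,\ell,L)=(2,1,5)$ we have $\maxcode(\eps)=\Omega(\eps^{-2})$.
\end{theorem}

\subsection{Technical Overview}

\paragraph{Double counting.}
The simplex code maximizes the mean, over all $L$-tuples, of the \emph{average} radius. List-recoverability concerns the \emph{Chebyshev} radius, which can be larger. The arguments of \cite{ABP19,RYZ25} show that the two radii agree on random-like tuples, and that all but an $O(1/M)$ fraction of tuples are random-like. We build on this framework. Discarding the other tuples costs $O(1/M)$, which is the same order as the term $\kappa/M$ that we want to identify. So the exceptional tuples have to be understood.

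\paragraph{Tuples with a single relation.}
We show that all but an $O(M^{-2})$ fraction of tuples carry at most one dependency. In such a tuple, some $k$ codewords are nearly $(k-1)$-wise independent and the others are nearly independent of everything. We call the limiting distributions \emph{relations}. A relation can help a code only if its Chebyshev radius is at least $p_*$ while its average radius is not above $p_*$. Whether this can happen does not depend on $M$.

\paragraph{Breaking ties.}
The two radii agree when one can break ties between plurality symbols so that all $L$ codewords are equally far from the center. For $q=2$ we control the effect of ties by an exact computation. For large $L$ we show that a relation cannot suppress ties. This rests on a three-term recurrence that is diagonally dominant exactly when $q\ge5$.

\paragraph{Code construction.}
For $(3,1,4)$, the relation $x_1+x_2+x_3=0$ over $\F_3$ does help. We use three independent affine codes, which contain many such triples, and add a few columns that spread the gain evenly. The binary code for $L=5$ comes from a quadratic identity in characteristic $3$.

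\subsection{Organization}
Section~\ref{sec:prelim} collects definitions and basic facts. Section~\ref{sec:reduce} proves the reduction to relations and Theorem~\ref{thm:explicit}. Section~\ref{sec:optimal} proves Theorem~\ref{thm:main}, and Section~\ref{sec:constr} proves Theorems~\ref{thm:ternary} and~\ref{thm:five}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

From Section~\ref{sec:rigid} through Section~\ref{sec:optimal} we assume that $q\ge3$ or $L$ is even. Implied constants may depend on $q,\ell,L$ unless stated otherwise.

\begin{center}
\begin{tabular}{c|l}
$\cX$ & the collection of $\ell$-subsets of $[q]$\\
$U_k$, $U$ & the uniform distributions on $[k]$ and on $[q]^L$\\
$N_a(x)$ & the number of entries of $x$ equal to $a$\\
$\pl(x)$ & $\max_{A\in\cX}\sum_{a\in A}N_a(x)$; a maximizer $A$ is \emph{optimal} for $x$\\
$x_{-i}$ & $x$ with its $i$-th entry deleted\\
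$\mu$, $\mu_T$ & a distribution on columns $[q]^M$, and its marginal on a set $T$ of rows
\end{tabular}
\end{center}

\subsection{Radii of Types}

The \emph{type} of $L$ codewords is the distribution on $[q]^L$ of their entries in a random coordinate. For distributions $\nu$ on $[q]^L$ and $\omega$ on $[L]$, define
\[
\arad_\omega(\nu)=1-\E_{x\sim\nu}\max_{A\in\cX}\sum_{i:x_i\in A}\omega(i),\qquad
\arad(\nu)=\arad_{U_L}(\nu),\qquad
\rad(\nu)=\max_\omega\arad_\omega(\nu).
\]
The function $\arad_\omega(\nu)$ is affine in $\nu$ and concave in $\omega$. So $\rad$ is convex, and $\rad(\nu)=\arad(\nu)$ if $\nu$ is symmetric in the $L$ coordinates. All these radii are $1$-Lipschitz in $\|\cdot\|_1$. The threshold is $p_*=\arad(U)=1-\E_U\pl(x)/L$, and it is positive.

\begin{proposition}[{\cite[Sections 3.1 and 4.1]{RYZ25}}; \cite{ABP19} for $q=2$]\label{prop:lp}
\leavevmode
\begin{enumerate}
\item[(i)] $\rad(\nu)$ is the minimum of $\max_i\Pr[x_i\notin A]$ over all randomized rules that choose $A\in\cX$ given $x\sim\nu$.
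\item[(ii)] If $c_1,\dots,c_L\in[q]^n$ have type $\nu$, then $\frac1n\min_{Y\in\cX^n}\max_i|\{j:c_i(j)\notin Y_j\}|$ lies between $\rad(\nu)$ and $\rad(\nu)+L/n$.
\end{enumerate}
\end{proposition}

Every distribution on $[q]^M$ is a limit of column distributions of long codes with $M$ distinct rows. Hence, for $M\ge L$,
\begin{equation}\label{eq:rho}
\rho(M)=\max_\mu\ \min_{|T|=L}\ \rad(\mu_T),
\end{equation}
and a $(p,\ell,L)$-list-recoverable code of size $M$ and length $n$ has $p<\rho(M)+L/n$.

\subsection{Balanced Columns}

Let $\sigma(M)$ be the mean of $1-\pl(x_T)/L$ over $L$-sets $T$, for a balanced column $x$. This is the radius of every $L$-tuple of the simplex code. The next lemma is a form of the Schur convexity of \cite{RYZ24}. We prove the two statements that we need.

\begin{lemma}\label{lem:balance}
\leavevmode
\begin{enumerate}
\item[(i)] Every $\mu$ satisfies $\E_T\,\arad(\mu_T)\le\sigma(M)$, where $T$ is a uniformly random $L$-set. Consequently $p_*\le\sigma(M)\le\rho(M)$.
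\item[(ii)] Every distribution $P\ne U_q$ on $[q]$ satisfies $\rad(P^{\otimes L})<p_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix symbols $a\neq b$ and the entries of an $L$-tuple that lie outside $\{a,b\}$. Suppose $h$ entries remain, and let $g(j)$ be the value of $\pl$ when $j$ of them are $a$ and the rest are $b$. Then $g$ is convex and $g(j)=g(h-j)$.

(i) Suppose a column has $N_a\ge N_b+2$, and change the entry in one row $r$ from $a$ to $b$. Condition on $r\in T$ and on the rows of $T$ with entries outside $\{a,b\}$. Let $J$ be the number of $a$'s among the other $h-1$ rows of $T$. Then $\pl(x_T)$ decreases by $g(J+1)-g(J)$, which is nondecreasing in $J$ and odd about $(h-1)/2$. Since $N_a-1\ge N_b$, we have $\Pr[J=j]\ge\Pr[J=h-1-j]$ for $j\ge(h-1)/2$. So the expected decrease is nonnegative, and balanced columns minimize $\E_T\pl(x_T)$. Taking $\mu$ uniform gives $p_*\le\sigma(M)$.

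(ii) By symmetry, $\rad(P^{\otimes L})=\arad(P^{\otimes L})$. This is $0$ if $P$ has at most $\ell$ symbols in its support. Otherwise, let $a$ be a most likely and $b$ a least likely symbol. The polynomial $\theta\mapsto\E\,g(\mathrm{Bin}(h,\theta))$ is convex and symmetric about $1/2$. So it is minimized at $1/2$, uniquely unless $g$ is constant. For $\ell=1$, $g$ is nonconstant when $h=L$. For $\ell\ge2$, it is nonconstant when $h=2$ and the other entries use exactly $\ell-1$ symbols. These events have positive probability, so averaging $P(a)$ and $P(b)$ strictly increases the radius. Hence the maximum over $P$ is attained only at $U_q$.
\end{proof}

\subsection{Rigid Types}\label{sec:rigid}

For $v\in\mathbb R^L$ with $\sum_iv_i=0$, put
\[
Z_a(x)=\sum_{i:x_i=a}v_i,\qquad G_v(x)=\max_{A\text{ optimal for }x}\ \sum_{a\in A}Z_a(x).
\]

\begin{definition}
A distribution $\nu$ is \emph{rigid} if $\E_\nu G_v>0$ for every nonzero $v$ with $\sum_iv_i=0$.
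\end{definition}

Rigidity is an open condition. Since $\arad_{U_L+v}(\nu)\le\arad(\nu)-\E_\nu G_v$, a rigid $\nu$ has $U_L$ as the unique maximizing weight, and so $\rad(\nu)=\arad(\nu)$. The following lemma makes the uniqueness theorems of \cite{ABP19,RYZ25} quantitative.

\begin{lemma}\label{lem:rigid}
If $\|\nu-U\|_1\le q^{-L-1}/L$, then $\nu$ is rigid.
\end{lemma}

\begin{proof}
Define $\bar G_v\le G_v$ by averaging over the optimal sets instead of maximizing. By symmetry, $\E_U\bar G_v=0$. Choose $i,j$ with $v_i-v_j\ge\|v\|_\infty$, and take $x$ with $x_i=a$ and $x_j=b\ne a$ as follows. If $\ell\ge2$, the other entries use exactly $\ell-1$ further symbols. If $\ell=1$, both $a$ and $b$ occur $\lfloor L/2\rfloor$ times, and a third symbol occurs once if $L$ is odd.

There are at most $q$ optimal sets for $x$, and two of them differ by exchanging $a$ and $b$. After possibly swapping $x_i$ and $x_j$, we have $|Z_a-Z_b|\ge v_i-v_j$. Thus $G_v(x)-\bar G_v(x)\ge\|v\|_\infty/q$, and $\E_UG_v\ge q^{-L-1}\|v\|_\infty$. The lemma follows because $|G_v|\le L\|v\|_\infty/2$.
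\end{proof}

Let $\nu_=$ be $U$ conditioned on $x_1=x_2$. Then $\arad_\omega(\nu_=)=\arad_{\omega'}(U)$, where $\omega'$ moves the weight of coordinate $2$ to coordinate $1$. Since $U$ is rigid, $\rad(\nu_=)<p_*$. Put
\begin{equation}\label{eq:kappa}
\kappa=\binom L2\bigl(p_*-\arad(\nu_=)\bigr)>0.
\end{equation}
To obtain \eqref{eq:sigma}, draw $L$ entries of a balanced column with replacement. The mean radius is $p_*+O(M^{-2})$, because $U_q$ is a critical point of $P\mapsto\arad(P^{\otimes L})$. Up to events of probability $O(M^{-2})$, there are two cases. With probability $\binom L2/M$ exactly one row is repeated, and the mean radius is $\arad(\nu_=)+O(1/M)$. Otherwise no row is repeated, and the mean radius is $\sigma(M)$. Solving for $\sigma(M)$ gives \eqref{eq:sigma}. Thus $\kappa$ is the constant $qc_{q,\ell,L}$ of \cite{RYZ25}, and the constant $c_L$ of \cite{ABP19} when $q=2$.

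\section{Zero-Rate List-Recovery}\label{sec:reduce}

From now on, $\mu$ attains the maximum in \eqref{eq:rho} and $p=\rho(M)$. So $\rad(\mu_T)\ge p\ge p_*$ for all $T$. Permuting the alphabet changes no $\arad_\omega$. By averaging, we may therefore assume that $\mu$ is \emph{invariant} under such permutations.

\subsection{Abundance of Tuples with a Single Relation}

We first show that a fixed test function correlates with boundedly many codewords. This replaces the Ramsey step of \cite{ABP19,RYZ25} by an energy increment, as in the weak regularity lemma \cite{FK99}.

\begin{lemma}\label{lem:few}
For every $\delta>0$ there is an $s$, independent of $M$, with the following property. Let $y:[q]^M\times[q]\to[-1,1]$ satisfy $\sum_uy(x,u)=0$ for all $x$. Then at most $s$ rows $r$ satisfy $\E_{x\sim\mu}\,y(x,x_r)\ge\delta$.
\end{lemma}

\begin{proof}
Let $B_0$ be the set of these rows. For a nonempty $B\subseteq B_0$, let $P_B=P_B(x)$ be the empirical distribution of $(x_r)_{r\in B}$. Then $\E\|P_B-U_q\|_1\ge\delta$. Lemma~\ref{lem:balance}(ii), compactness and the convexity of $\rad$ give a $\gamma=\gamma(\delta)>0$ with
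\begin{equation}\label{eq:biased}
\rad\bigl(\E\,P_B^{\otimes L}\bigr)\le p_*-\gamma.
\end{equation}

Put $\beta=q^{-L}/4$ and $\eta=\gamma/(2Lq^L)$, and let $e_u$ be the point mass at $u$. Call $B$ \emph{regular} if, for every $z:[q]^M\to[-1,1]^q$, fewer than $\beta|B|$ rows $r\in B$ have $\E\langle z,e_{x_r}-P_B\rangle>\eta$.

Suppose that $|B|\ge1/\beta$ and $B$ is not regular. Let $B'$ consist of $\lceil\beta|B|\rceil\le|B|/2$ rows that witness this for one $z$. Then $\E\|P_{B'}-P_B\|_2^2\ge\eta^2/q$. Since $P_B$ is the weighted mean of $P_{B'}$ and $P_{B\setminus B'}$, passing to one of these two sets raises the energy $\E\|P_B\|_2^2$ by at least $\beta\eta^2/q$. The energy is at most $1$, and each step keeps a $\beta$ fraction of the rows. So if $|B_0|$ is large in terms of $\delta$, it contains a regular set $B$ with $|B|\ge2L$.

Choose distinct $r_1,\dots,r_L\in B$ one at a time, and put
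\[
\nu_i=\E\bigl[e_{x_{r_1}}\otimes\dots\otimes e_{x_{r_i}}\otimes P_B^{\otimes(L-i)}\bigr].
\]
Each entry of $\nu_i-\nu_{i-1}$ has the form $\E\langle z,e_{x_{r_i}}-P_B\rangle$, with $z$ determined by the earlier choices. The $2q^L$ functions $\pm z$ exclude fewer than $|B|/2$ rows, so we can ensure $\|\nu_i-\nu_{i-1}\|_1\le q^L\eta$. By \eqref{eq:biased}, the set $T=\{r_1,\dots,r_L\}$ has $\rad(\mu_T)\le p_*-\gamma/2$. This is a contradiction.
\end{proof}

Identify $[q]$ with $\mathbb Z_q$, and write $\hat\nu(\alpha)=\E_\nu e^{2\pi i\,\alpha\cdot x/q}$. By Parseval, distributions on $[q]^L$ satisfy $\|\nu-\nu'\|_1\le q^{L/2}\max_\alpha|\hat\nu(\alpha)-\hat\nu'(\alpha)|$. Call a nonempty set $S$ of rows \emph{$\delta$-correlated} if $|\hat\mu(\alpha)|\ge\delta$ for some $\alpha$ with support exactly $S$.

\begin{corollary}\label{cor:single}
For each set $R$ of fewer than $L$ rows, only $O_\delta(1)$ rows $r\notin R$ make $R\cup\{r\}$ $\delta$-correlated. All but an $O_\delta(M^{-2})$ fraction of the $L$-sets contain at most one $\delta$-correlated set.
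\end{corollary}

\begin{proof}
For the first claim, let $\chi$ be a character of $\mathbb Z_q^R$ and let $j\ne0$. Apply Lemma~\ref{lem:few}, with $\delta/2$, to plus and minus the real and imaginary parts of $\chi(x_R)e^{2\pi i\,ju/q}$.

For the second, count ordered tuples in which two given sets of positions $S\not\subseteq S'$ are both $\delta$-correlated. Pick $i\in S\setminus S'$ and $j\in S'$, and fill the other $L-2$ positions freely. Then $S'$ leaves $O_\delta(1)$ choices at position $j$, after which $S$ leaves $O_\delta(1)$ choices at position $i$.
\end{proof}

\subsection{Putting Everything Together}

\begin{definition}
An invariant distribution $\nu$ on $[q]^L$ is a \emph{relation} on $S\subseteq[L]$, of \emph{order} $|S|$, if every $\alpha\ne0$ with $\hat\nu(\alpha)\ne0$ has support $S$. Equivalently, the entries outside $S$ are uniform and independent of all other entries, and $x_{-i}$ is uniform for each $i\in S$. A relation is \emph{safe} if it is rigid, or $\rad(\nu)<p_*$, or $\arad(\nu)>p_*$.
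\end{definition}

Relations of order at most $2$ are always safe. Indeed, up to the order of the coordinates, invariance forces them to have the form $U+g(\nu_=-U)$. This is rigid if $g=0$, and has $\arad>p_*$ if $g<0$. If $g>0$, convexity gives
\begin{equation}\label{eq:pair}
\rad\bigl(U+g(\nu_=-U)\bigr)\le p_*-g\bigl(p_*-\rad(\nu_=)\bigr)<p_*.
\end{equation}

\begin{theorem}\label{thm:criterion}
If every relation is safe, then $\rho(M)=\sigma(M)+O(M^{-2})$.
\end{theorem}

\begin{proof}
Let $O_\eta$ be the open set of distributions that are rigid, or have $\rad<p_*$, or have $\arad>p_*+\eta$. The relations form a compact set, so they all lie in $O_\eta$ for some $\eta>0$. By compactness again, there is a $\delta>0$ such that $O_\eta$ contains every invariant $\nu$ whose nontrivial Fourier coefficients of modulus at least $\delta$ all have the same support.

By Corollary~\ref{cor:single}, $\mu_T\in O_\eta$ for all but an $O(M^{-2})$ fraction of the sets $T$. Since $\rad(\mu_T)\ge p\ge p_*$, these sets have $\arad(\mu_T)\ge\min(p,p_*+\eta)$. Lemma~\ref{lem:balance}(i) now gives
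\[
\sigma(M)\ge\min(p,p_*+\eta)-O(M^{-2}).
\]
As $\sigma(M)\to p_*$, the minimum equals $p$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For rows $r\ne r'$ put $g_{rr'}=(q\Pr[x_r=x_{r'}]-1)/(q-1)$. Given $\delta'>0$ and large $M$, Corollary~\ref{cor:single} lets us extend $\{r,r'\}$ to an $L$-set $T$ with no other $\delta'$-correlated subset. Then $\mu_T$ is within $q^{L/2}\delta'$ of $U+g_{rr'}(\nu_=-U)$. By \eqref{eq:pair}, $g_{rr'}\le o(1)$ uniformly as $M\to\infty$.

Put $\delta=q^{-3L/2-1}/L$, and take $M$ so large that all $g_{rr'}\le\delta^2/4$. If $\mu_T$ is not rigid, Lemma~\ref{lem:rigid} gives an $\alpha\ne0$ with $|\hat\mu_T(\alpha)|\ge\delta$. Fix $\alpha$, a position $j$ with $\alpha_j\ne0$, and the rows in the other positions. By invariance, the unit vectors $e^{2\pi i\,\alpha_jx_r/q}\in L^2(\mu)$ have pairwise inner products $g_{rr'}$. Suppose $m$ of them have inner product with real part at least $\delta/\sqrt2$ against one unit vector. Taking the norm of their sum gives $m^2\delta^2/2\le m+m^2\delta^2/4$, so $m\le4/\delta^2$. Using the four phases $\pm1,\pm i$, at most $16/\delta^2$ rows in position $j$ give $|\hat\mu_T(\alpha)|\ge\delta$.

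So the fraction of non-rigid tuples is at most $16q^L\delta^{-2}/(M-L+1)$. By Lemma~\ref{lem:balance}(i),
\[
\rho(M)\le\sigma(M)+\frac{16L^2q^{4L+2}}{M-L+1},
\]
and \eqref{eq:sigma} completes the proof.
\end{proof}

\section{Optimality of the Simplex Code}\label{sec:optimal}

We now prove the three parts of Theorem~\ref{thm:main}. In each case, the estimate for $\maxcode(\eps)$ follows from the estimate for $\rho(M)$ and \eqref{eq:sigma}.

\subsection{Large Alphabets}

\begin{proposition}\label{prop:largeq}
Suppose that $q\ge L^4/2$ or $L=\ell+1$. Then every $\nu$ with $\rad(\nu)\ge p_*$ has $\rad(\nu)=\arad(\nu)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:lp}(i), it suffices to find a rule that always picks an optimal set and covers all $L$ entries with equal probability. If $L=\ell+1$, cover everything when a symbol repeats, and otherwise omit a uniformly random entry.

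Now let $q\ge L^4/2$, and let $\beta$ be the $\nu$-probability that some symbol repeats. Consider picking $\ell$ of the symbols present uniformly at random, or all of them if there are fewer. This covers each entry with probability $\ell/L$ if there is no repeat, and at least $\ell/(L-1)$ otherwise. Also $\pl(x)\le\ell+|\{i<j:x_i=x_j\}|$. Therefore
\[
1-\frac\ell L-\frac{L-1}{2q}\le p_*\le\rad(\nu)\le1-\frac\ell L-\frac{\beta\ell}{L(L-1)},
\]
which gives $\beta\le(L-1)^2/L^3\le1/(L+1)$.

When there is a repeat, pick any optimal set. Let $t_i\in[0,\beta]$ be the probability that there is a repeat and entry $i$ is covered, and let $\bar t$ be the mean of the $t_i$. The numbers $y_i=\ell/L+(\bar t-t_i)/(1-\beta)$ sum to $\ell$. They lie in $[0,1]$, because $\beta/(1-\beta)\le1/L$. So they are the marginals of a random $\ell$-subset of $[L]$. When there is no repeat, cover this subset, which is optimal. Each entry is then covered with probability $\bar t+(1-\beta)\ell/L$.
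\end{proof}

Thus every $T$ has $\arad(\mu_T)\ge p$, and Lemma~\ref{lem:balance}(i) yields Theorem~\ref{thm:main}(a).

\subsection{The Binary Alphabet}

Let $L$ be even and write the alphabet as $\{\pm1\}$. By invariance, Fourier coefficients with support of odd size vanish. So the relations are the distributions $\nu_{S,t}=(1+t\chi_S)U$, where $S$ is nonempty of even size, $|t|\le1$, and $\chi_S=(-1)^{|S|/2}\prod_{i\in S}x_i$.

\begin{lemma}\label{lem:binary}
There is a $\gamma\in(0,1]$ such that, for all such $S$ and all $t\in[0,1]$,
\[
\arad(\nu_{S,t})\ge p_*+\gamma t\qquad\text{and}\qquad\rad(\nu_{S,-t})\le p_*-\gamma t.
\]
In particular, every relation is safe.
\end{lemma}

\begin{proof}
Since $\arad$ is affine and $\rad$ is convex, it suffices to show that $\rad(\nu)<p_*$ for $\nu=\nu_{S,-1}$. Let $k=|S|$ and $m=L-k$. Put $W=\sum_{i\in S}x_i$, $Y=\sum_{i\notin S}x_i$ and $\Sigma=W+Y$. Under $\nu$ we have $W\equiv2\pmod4$.

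With $u=\binom L{L/2}2^{-L}$, we have $\E_U|\Sigma|=Lu$ and $p_*=(1-u)/2$. By Proposition~\ref{prop:lp}(i), we need a randomized center $\xi\in\{\pm1\}$ with $\E_\nu[\xi x_j]>u$ for all $j$.

Reading off the coefficient of $z^k$ in $(1-z^2)^{L/2}$ gives
\[
K:=\E_U[\chi_S\mid\Sigma=0]=\binom{L/2}{k/2}\Big/\binom Lk=\frac{(k-1)!!\,(m-1)!!}{(L-1)!!}.
\]
So $\theta:=\Pr_\nu[\Sigma=0]=u(1-K)$. Put $\Delta=\E_\nu|\Sigma|-Lu$. With $\sign0=0$, we have the identity
\[
x_j\sign\Sigma=|\Sigma|-|\Sigma-x_j|+\one\{\Sigma=0\}.
\]
For $j\notin S$, the sign $x_j$ is independent of the odd number $\Sigma-x_j$, so $\E_\nu|\Sigma-x_j|=\E_\nu|\Sigma|$. For $j\in S$, the vector $x_{-j}$ is uniform, so $\E_\nu|\Sigma-x_j|=Lu$. Hence $\E_\nu[x_j\sign\Sigma]$ equals $\theta$ for $j\notin S$, and $\theta+\Delta$ for $j\in S$. Summing over $j$ gives $Lu+\Delta=L\theta+k\Delta$, that is, $\Delta=LuK/(k-1)$.

If $m=0$, then $K=1$ and $\theta+\Delta=Lu/(L-1)>u$. So the majority with random tie-breaking works.

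Let $m\ge2$. Take $\xi=\sign\Sigma$ when $\Sigma\ne0$. When $\Sigma=0$, let $\xi$ have mean $\lambda\sign Y$, where $\lambda\in[0,1]$. On this event $|Y|=|W|\ge2$, so $X=\lambda\,\E_\nu[|Y|\one\{\Sigma=0\}]$ can take any value in $[0,2\theta]$. By symmetry,
\[
\E_\nu[\xi x_j]=\begin{cases}u-uK+X/m,&j\notin S,\\[2pt] u+uK\frac{m+1}{k-1}-X/k,&j\in S.\end{cases}
\]
Both values exceed $u$ when $X$ is slightly larger than $muK$. Such an $X$ is available if $muK<2u(1-K)$, that is, if $(m+2)K<2$. As a function of $k\in\{2,4,\dots,L-2\}$, the quantity $K$ is log-convex, and it equals $1/(L-1)$ at both ends. So $(m+2)K\le L/(L-1)<2$.
\end{proof}

Theorem~\ref{thm:criterion} now gives the conjecture of \cite{ABP19}. To remove the error term, we charge each remaining tuple to a relation that it contains.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $\delta_L=2^{-2L-1}/L$ and $\delta_{k-1}=2^{-L-1}\gamma\delta_k$ for $1\le k\le L$. Call a set $S$ of at most $L$ rows \emph{heavy} if it is $\delta_{|S|}$-correlated. If $T$ has no heavy subset, then $\mu_T$ is rigid by Lemma~\ref{lem:rigid}, and so $\arad(\mu_T)\ge p$.

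Let $S$ be a minimal heavy set. Call an $L$-set $T\supseteq S$ \emph{clean for $S$} if all its $\delta_0$-correlated subsets lie inside $S$. By Corollary~\ref{cor:single}, all but an $O(1/M)$ fraction of the $L$-sets containing $S$ are clean for $S$. No $T$ is clean for two different minimal heavy sets.

If $T$ is clean for $S$, then for some $t$ with $|t|\ge\delta_{|S|}$,
\[
\|\mu_T-\nu_{S,t}\|_1\le2^L\delta_{|S|-1}\le\gamma|t|/2.
\]
Since $\rad(\mu_T)\ge p_*$, Lemma~\ref{lem:binary} forces $t>0$, and then gives $\arad(\mu_T)\ge p_*+\gamma\delta_0/2$. By Theorem~\ref{thm:criterion}, $p\to p_*$, so this is at least $p+\gamma\delta_0/4$ for large $M$. Summing over the minimal heavy sets $S$,
\[
\sum_T\bigl(\arad(\mu_T)-p\bigr)\ge\sum_S\binom{M-|S|}{L-|S|}\Bigl(\frac{\gamma\delta_0}4-O(1/M)\Bigr)\ge0.
\]
Lemma~\ref{lem:balance}(i) gives $\sigma(M)\ge p$.
\end{proof}

\subsection{Large Lists}

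Relations of order at most $2$ are safe. So Theorem~\ref{thm:main}(c) follows from Theorem~\ref{thm:criterion} and the next proposition.

\begin{proposition}\label{prop:largeL}
Let $q\ge5$. If $L$ is large enough in terms of $q$, then every relation of order at least $3$ is rigid.
\end{proposition}

\begin{proof}
Fix $q$ and $\ell$. In this proof $L\to\infty$, and implied constants do not depend on $L$. Suppose that for infinitely many $L$ there are a relation $\nu$ on a set $S$ of size $k\ge3$, and a vector $v$ with $\sum_iv_i=0$ and $\|v\|_2=1$, such that $\E_\nu G_v\le0$. Passing to a subsequence, either $k$ is constant or $k\to\infty$.

Write $\D h=\E_\nu h-\E_Uh$, $N=(N_a)_{a\in[q]}$ and $v(I)=\sum_{i\in I}v_i$. We use three facts.
\begin{enumerate}
\item[(F1)] $\D h=0$ if $h$ ignores some coordinate in $S$. Also $\nu\le qU$ pointwise, so $|\D h|\le q\,\E_U|h|$. Both statements hold because $x_{-i}$ is uniform for $i\in S$.
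\item[(F2)] Let $a,b,c$ be distinct. Under $U$, the difference $N_a-N_b$ takes any given value with probability $O(L^{-1/2})$, and the pair $(N_a-N_b,N_a-N_c)$ with probability $O(1/L)$. Moreover $|N_a/L-1/q|\le L^{-1/4}$ except with probability $e^{-\Omega(\sqrt L)}$. These are standard multinomial estimates.
\item[(F3)] $\E_U[Z_a^2\mid N]=\frac{N_a(L-N_a)}{L(L-1)}\le1$.
\end{enumerate}

Call a position $j$ \emph{forced} if $x_j$ lies in every optimal set. The indicator of this event is $\pl(x)-\pl(x_{-j})$. Let $\cB_{ab}$ be the event that exactly $\ell-1$ symbols $c\notin\{a,b\}$ have $N_c>(N_a+N_b)/2$, and let $\cT_{ab}=\cB_{ab}\cap\{N_a=N_b\}$. Let $\cE$ be the event that three counts are equal, which has probability $O(1/L)$.

Outside $\cE$, at most one of the events $\cT_{ab}$, $a<b$, occurs. If none does, the optimal set is unique. If $\cT_{ab}$ does, there are two optimal sets, which differ by exchanging $a$ and $b$. Thus, outside $\cE$,
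\[
G_v=\sum_jv_j\bigl(\pl(x)-\pl(x_{-j})\bigr)+\sum_{a<b}\one_{\cT_{ab}}\max(Z_a,Z_b).
\]
On $\cE$, the two sides differ by $O(\sum_a|Z_a|)$. Put $\Delta=\D\,\pl(x_{-j})$ for any $j\notin S$, and $\Delta=0$ if $S=[L]$. Then (F1)--(F3) give
\begin{equation}\label{eq:split}
\E_\nu G_v=-v(S^c)\Delta+\sum_{a<b}\E_\nu\bigl[\one_{\cT_{ab}}\max(Z_a,Z_b)\bigr]+O(1/L).
\end{equation}
We show that the first term is $o(L^{-1/2})$ and the second is $\Omega(L^{-1/2})$. This contradicts $\E_\nu G_v\le0$.

\medskip\noindent\textbf{Step 1: relations of large order do not affect ties.}
Suppose $k\to\infty$. Let $w$ be a function with $\E_U[w^2\mid N]=O(1)$. Assume that changing $x_i$ changes $w$ by at most $\eta_i$, where $\frac1k\sum_{i\in S}\eta_i=o(1)$. We claim that
\begin{equation}\label{eq:local}
\D[w\one_{\cT_{ab}}]=o(L^{-1/2}).
\end{equation}
Put $\psi(u)=\one\{u=a\}-\one\{u=b\}$, $H=N_a-N_b$ and $\tilde w=w\one_{\cB_{ab}}$. For $d\in\mathbb Z$, let $F(d)=\D[\tilde w\one\{H=d\}]$. All estimates below are uniform in $d$.

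For $i\in S$, the event $H-\psi(x_i)=d$ ignores $x_i$. Resetting $x_i$ to a fixed symbol changes $\tilde w$ by at most $\eta_i+|w|\one_{\cB'}$, where $\cB'$ is the event that $|N_c-(N_a+N_b)/2|\le2$ for some $c\notin\{a,b\}$. By (F1) and (F2),
\[
\D\bigl[\tilde w\one\{H-\psi(x_i)=d\}\bigr]=O(\eta_iL^{-1/2}+1/L).
\]
For $e\in\{0,\pm1\}$, let $\phi_e$ be the fraction of $i\in S$ with $\psi(x_i)=e$. Averaging over $i\in S$ gives
\[
\sum_e\D\bigl[\tilde w\,\phi_e\one\{H=d+e\}\bigr]=o(L^{-1/2}).
\]
Under $U$ and given $N$, the variance of $\phi_e$ is at most $1/k$. Outside an event of probability $e^{-\Omega(\sqrt L)}$, its conditional mean is within $O(L^{-1/4})$ of $(q-2)/q$ for $e=0$, and of $1/q$ for $e=\pm1$. By Cauchy--Schwarz given $N$, replacing $\phi_e$ by these constants costs $O((k^{-1/2}+L^{-1/4})L^{-1/2})$. Hence
\[
(q-2)F(d)+F(d-1)+F(d+1)=o(L^{-1/2}).
\]
Taking $d$ to maximize $|F(d)|$ gives $(q-4)\max_d|F(d)|=o(L^{-1/2})$. Since $q\ge5$, this proves \eqref{eq:local}.

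\medskip\noindent\textbf{Step 2: the first term of \eqref{eq:split}.}
We have $v(S^c)^2=v(S)^2\le\min(k,L-k)$.

Suppose $k\le L-4$. The function $\pl(x_{-j})$ is symmetric in $L-1$ variables, and has variance at most $L$ by the Efron--Stein inequality. So its Fourier mass on frequencies with support $S$ is at most $L/\binom{L-1}k$. The density $\nu/U$ has $L^2(U)$-norm at most $\sqrt q$. Therefore
\[
\bigl(v(S^c)\Delta\bigr)^2\le qL\min(k,L-k)\Big/\binom{L-1}k=O(L^{-2}).
\]

Suppose $L-3\le k\le L-1$. We work with $x'=x_{-j}$, whose law is a relation on $S$ of length $L-1$. By (F1), $\Delta=\D\one\{i\text{ is forced in }x'\}$ for each $i\in S$. At most two positions of $x'$ lie outside $S$. The number of forced positions is $\pl(x')-\sum_{a<b}N_a\one_{\cT_{ab}}+O(L\one_\cE)$. Summing over $i\in S$ gives
\[
k\Delta=\Delta-\sum_{a<b}\D[N_a\one_{\cT_{ab}}]+O(1).
\]
By \eqref{eq:local} with $w=N_a/L$, we get $\Delta=o(L^{-1/2})$, and here $|v(S^c)|\le2$.

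\medskip\noindent\textbf{Step 3: the second term of \eqref{eq:split}.}
If $k\to\infty$, apply \eqref{eq:local} with $w=\max(Z_a,Z_b)$ and $\eta_i=|v_i|$. This lets us replace $\nu$ by $U$, which we treat as the case $S=\emptyset$. So we may assume that $k$ is constant.

By the local central limit theorem, $\Pr[\cT_{ab}\mid x_S]=(\tau+o(1))L^{-1/2}$ for a constant $\tau>0$ that does not depend on $x_S$. Condition on $\cT_{ab}$. The law of $x_S$ changes by $o(1)$, and with probability $1-o(1)$ all counts are $(1/q+o(1))L$. Given also $x_S$ and $N$, the entries outside $S$ are in uniformly random order. Since $v(S^c)=-v(S)=O(1)$, it follows that for $c\in\{a,b\}$,
\begin{equation}\label{eq:cond}
\E[Z_c\mid x_S,\cT_{ab}]=\sum_{i\in S}v_i\bigl(\one\{x_i=c\}-1/q\bigr)+o(1).
\end{equation}
In particular $\E[Z_a+Z_b\mid\cT_{ab}]=o(1)$. As $2\max(Z_a,Z_b)=Z_a+Z_b+|Z_a-Z_b|$, it remains to show that $\E[\,|Z_a-Z_b|\mid\cT_{ab}]=\Omega(1)$.

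Suppose $\sum_{i\in S}v_i^2\ge1/4$. Since $k\ge3$, the entries in $S$ are pairwise independent under $\nu$. So $\sum_{i\in S}v_i\psi(x_i)$ has second moment at least $1/(2q)$, and its modulus is at most $\sqrt k$. Its mean modulus is therefore $\Omega(1)$, and \eqref{eq:cond} with Jensen's inequality gives the claim.

Otherwise $\sum_{i\notin S}v_i^2\ge3/4$, while the mean of $v$ on $S^c$ is $O(1/L)$. Averaging over maximal matchings of $S^c$ yields one with $\sum_{\{i,j\}}(v_i-v_j)^2\ge1/2$. Swapping the entries of each matched pair independently at random preserves the conditional law. So Khintchine's inequality gives $\E[\,|Z_a-Z_b|\mid\cT_{ab}]\ge\E[\sqrt{Q/2}\mid\cT_{ab}]$, where
\[
Q=\frac14\sum_{\{i,j\}}(v_i-v_j)^2\bigl(\psi(x_i)-\psi(x_j)\bigr)^2.
\]
We have $Q\le2$ and $\E[Q\mid\cT_{ab}]=\Omega(1)$, which gives the claim.
\end{proof}

\section{Code Constructions}\label{sec:constr}

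By \eqref{eq:rho}, it suffices to construct column distributions.

\subsection{Beating the Simplex Code over Three Symbols}

Let $(q,\ell,L)=(3,1,4)$ and take the alphabet to be $\F_3$. Let $\pi_j$ be the mean of $\pl$ when $j$ of the four entries are set equal and the entries are otherwise uniform and independent. Counting gives
\[
27\,(\pi_1,\pi_2,\pi_3,\pi_4)=(64,72,90,108).
\]
So $p_*=1-\pi_1/4=11/27$ and $\kappa=6(\pi_2-\pi_1)/4=4/9$. The relation $x_1+x_2+x_3=0$ is not safe: its average radius is $7/18<p_*$, while uniform weights on the first three entries give radius $4/9>p_*$. The construction exploits this.

\begin{proof}[Proof of Theorem~\ref{thm:ternary}]
Let $m=3^d$ and $M=3m$. Split the rows into three blocks indexed by $i\in\F_3$, and identify each block with $\F_3^d$. Define three column distributions:
\begin{itemize}
\item $\mu_0$ evaluates a uniformly random nonconstant affine function on each block, independently across blocks.
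\item $\mu_1$ is the single column that equals $i$ throughout block $i$.
\item $\mu_2$ has independent entries, uniform on $\F_3\setminus\{i\}$ in block $i$.
\end{itemize}
We use the mixture
\[
\mu=\Bigl(1-\frac{66}{27m}\Bigr)\mu_0+\frac2{27m}\mu_1+\frac{64}{27m}\mu_2.
\]
It is within $O(1/m)$ of the distribution that uses arbitrary affine functions, since a random affine function is constant with probability $1/m$.

First suppose that the points of $T$ in some block are affinely dependent. If three of them are collinear, an affine function gives a uniform solution of $x_1+x_2+x_3=0$, and $\rad(\mu_T)\ge4/9-O(1/m)$. Otherwise the four points form a parallelogram, and we get a uniform solution of $x_1+x_2=x_3+x_4$. Three of the $27$ solutions have $\pl=4$ and the others have $\pl=2$. So again $\rad(\mu_T)\ge4/9-O(1/m)$, which exceeds $p_*$ by a constant.

Now suppose that the points of $T$ are affinely independent in each block. On $j$ such points, a nonconstant affine function has law $U_3^{\otimes j}+\frac1m(U_3^{\otimes j}-C_j)+O(m^{-2})$, where $C_j$ is uniform on constant vectors. Under $\mu_0$, a block containing $j$ points of $T$ therefore changes $\E\,\pl$ by $-(\pi_j-\pi_1)/m+O(m^{-2})$.

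The table lists $27(\E\,\pl-\pi_1)$ according to how $T$ splits among the blocks. The first row holds up to $O(m^{-2})$. The other two rows come from $\E\,\pl=4,3,2,2$ under $\mu_1$, and $\E\,\pl=\frac{11}4,\frac52,\frac{19}8,\frac94$ under $\mu_2$.
\[
\begin{array}{c|cccc}
&4&3+1&2+2&2+1+1\\\hline
\mu_0&-44/m&-26/m&-16/m&-8/m\\
\mu_1&44&17&-10&-10\\
\mu_2&41/4&7/2&1/8&-13/4
\end{array}
\]
In all four columns, the mixture gives $-\frac{148}{9m}+O(m^{-2})$. Hence
\[
\arad(\mu_T)=p_*+\frac14\cdot\frac1{27}\cdot\frac{148}{9m}+O(m^{-2})=p_*+\frac{37}{81M}+O(M^{-2}).\qedhere
\]
\end{proof}

\subsection{Binary Codes with $L=5$}

Here $p_*=5/16$. For four signs we have $|x_1+x_2+x_3+x_4|=\frac32+\frac12\sum_{i<j}x_ix_j-\frac12x_1x_2x_3x_4$. So if four rows $R$ are pairwise uncorrelated, their average radius is
\begin{equation}\label{eq:four}
\frac5{16}+\frac1{16}\,\E\prod_{a\in R}x_a.
\end{equation}
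We arrange that every five rows contain four whose product has mean $\Omega(M^{-1/2})$. Quadratic identities of the kind used here are familiar from Fourier-uniform sets with an atypical number of four-term progressions \cite{Gow01}.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Index the rows by $\F_3^d$, so that $M=3^d$, and write $\mathrm e(u)=e^{2\pi iu/3}$. The Gauss sum $g=\E_t\,\mathrm e(t\cdot t)$ over $t\in\F_3^d$ has modulus $M^{-1/2}$. Choose the unit complex number $\lambda$ with $\lambda g=-M^{-1/2}\mathrm e(-1)$.

To draw a column, pick $t\in\F_3^d$ uniformly and use one of the following two rules, each with probability $1/2$:
\begin{enumerate}
\item $z_a=\zeta\,\mathrm e(a\cdot t+a\cdot a)$, where $\zeta$ is a uniformly random solution of $\zeta^4=\lambda\,\mathrm e(t\cdot t)$;
\item $z_a=\zeta\,\mathrm e(a\cdot t)$, where $\zeta$ is uniform on the unit circle.
\end{enumerate}
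Then draw the signs $x_a$ independently with means $\operatorname{Re}z_a=(z_a+\bar z_a)/2$.

Under both rules, $\E[\zeta^2\mid t]=0$, and $\E[z_a\bar z_b]=0$ for $a\ne b$. So distinct rows are uncorrelated. For a set $R$ of four rows, expand $\prod_{a\in R}(z_a+\bar z_a)/2$ into $16$ terms.

The terms with an odd number of conjugates have mean zero. A term $z_az_b\bar z_c\bar z_f$ has mean zero unless $a+b=c+f$. In that case its mean is a cube root of unity under the first rule and $1$ under the second, so its total contribution has nonnegative real part.

The terms with zero or four conjugates have mean zero under the second rule. For the first rule, put $s=\sum_{a\in R}a$ and $F(R)=\sum_{\{a,b\}\subseteq R}a\cdot b$. Completing the square modulo $3$ gives
\[
\E\prod_{a\in R}z_a=\lambda g\,\mathrm e\Bigl(-s\cdot s+\sum_{a\in R}a\cdot a\Bigr)=-M^{-1/2}\,\mathrm e\bigl(F(R)-1\bigr).
\]
If $F(R)\ne1$, this has real part $M^{-1/2}/2$, and so $\E\prod_{a\in R}x_a\ge M^{-1/2}/32$.

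Let $T$ be a set of five rows. Each pair in $T$ lies in exactly three of its five $4$-subsets $R$. So $\sum_RF(R)=0$ in $\F_3$, and the five values cannot all be $1$. Put uniform weights on a subset $R$ with $F(R)\ne1$. By \eqref{eq:four}, $\rad(\mu_T)\ge\frac5{16}+\frac1{512}M^{-1/2}$. Since $M$ can be any large power of $3$, the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:concl}

The simplex code has the optimal leading constant in wide ranges of parameters, but not always. The following questions remain open.
\begin{itemize}
\item We have not determined the leading constant for every triple. For $L>\ell+1$ and $3\le q<L^4/2$, Theorem~\ref{thm:main} says nothing when $q\in\{3,4\}$ or $L<L_0(q)$. Theorem~\ref{thm:criterion} gives a finite-dimensional sufficient condition for any such triple. Are there only finitely many triples with $q\ge3$ for which $\kappa$ is not optimal?
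\item For $(3,1,4)$, we do not know whether $37/81$ is optimal, or even whether $\eps\cdot\maxcode(\eps)$ converges.
\item The thresholds $M_0(L)$ and $L_0(q)$ have not been made explicit.
\item For $q=2$ and $L=5$, we have no upper bound matching Theorem~\ref{thm:five}. The order of magnitude is still unknown for all odd $L\ge5$.
\end{itemize}

\end{document}
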